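\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Diff}[1]{\mathrm{Diff}^{#1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An elementary proof of the Liv\v{s}ic theorem]{An elementary
  proof of the Liv\v{s}ic theorem for diffeomorphism cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
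  We give a short proof of the Liv\v{s}ic theorem of Avila, Kocsard
  and Liu for H\"older cocycles of $C^{1+\beta}$-diffeomorphisms of a
  closed manifold. It uses no ergodic theory, invariant foliations or
  holonomies. The transfer map is H\"older with values in $\Diff{s}$
  for every $s<1+\beta$. An example shows that this is optimal: the
  value $s=1+\beta$, which appears in the original statement, cannot
  be reached.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f$ be a homeomorphism of a compact metric space $M$ and $G$ a
topological group. A map $A\colon M\to G$ is a \emph{coboundary} if
the cohomological equation
\begin{equation}
  \label{eq:cohom}
  A(x)=u\big(f(x)\big)\,u(x)^{-1},\quad\forall x\in M,
\end{equation}
has a continuous solution $u\colon M\to G$, called a \emph{transfer
  map}. Multiplying \eqref{eq:cohom} along a periodic orbit, one sees
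that a coboundary satisfies the \emph{periodic orbit condition}
\begin{equation}
  \label{eq:POC}
  A\big(f^{n-1}(p)\big)\cdots A\big(f(p)\big)A(p)=\id,
  \quad\forall p\in\Fix(f^n),\ \forall n\geq1.
\end{equation}
Liv\v{s}ic \cite{Liv71,Liv72} proved the converse for hyperbolic $f$
and H\"older $A$, when $G$ is $\R$ or, more generally, has a complete
bi-invariant distance.

For other groups, the products in \eqref{eq:POC} may amplify errors
exponentially, and the problem is to rule this out. Kalinin
\cite{Kal11} did so for matrix groups, and Grabarnik and Guysinsky
\cite{GG17} for Banach rings. For groups of diffeomorphisms, the first
results, by Ni\c{t}ic\u{a} and T\"or\"ok \cite{NT95} and by de la
Llave and Windsor \cite{LW10}, assumed that $A$ is close to the
identity.

The general case was obtained in two stages. Kocsard and Potrie
\cite{KP16} reduced it to the vanishing of all fibered Lyapunov
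exponents, using the invariance principle of Avila and Viana and
Kalinin's theorem. Avila, Kocsard and Liu \cite{AKL18} then proved
that these exponents vanish, using fibered Pesin charts, fake
invariant foliations and cone fields. They also report independent
work of Guysinsky, which we have not been able to consult. In this
paper both stages are replaced by elementary arguments.

\subsection{Main results}

Throughout, $f\colon M\to M$ is a hyperbolic homeomorphism, $N$ is a
closed smooth manifold and $r=1+\beta$, where $\beta>0$ is arbitrary.
Definitions are given in \S\ref{sec:prelim}.

\begin{theorem}
  \label{thm:main}
  A H\"older cocycle $A\colon M\to\Diff{r}(N)$ satisfies
  \eqref{eq:POC} if and only if \eqref{eq:cohom} has a H\"older
  solution $u\colon M\to\Diff{1}(N)$. In that case $u$ can be taken to
  be a H\"older map into $\Diff{s}(N)$ for all $s\in[1,r)$
  simultaneously.
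\end{theorem}

This differs in one respect from Theorem~1.1 of \cite{AKL18} (we refer
to the arXiv version), where $u$ is asserted to take values in
$\Diff{r}(N)$ itself. The proof given there ends with the criterion of
\cite{KP16}, whose conclusion is a H\"older map into $\Diff{1}(N)$.
Theorem~\ref{thm:main} contains that conclusion and gives every order
below $r$. We do not prove the assertion for $s=r$, because it is
false.

\begin{theorem}
  \label{thm:example}
  For every $r>1$ there are a hyperbolic homeomorphism
  $f\colon M\to M$ and a Lipschitz cocycle
  $A\colon M\to\Diff{r}(\R/\Z)$ satisfying \eqref{eq:POC}, such that
  no solution $u\colon M\to\Diff{r}(\R/\Z)$ of \eqref{eq:cohom} is
  continuous, even for the $C^0$-topology.
\end{theorem}

So Theorem~\ref{thm:main} is the strongest true form of the statement
in the scale of the groups $\Diff{s}$. The example is independent of
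the proof of Theorem~\ref{thm:main}.

\subsection{The method and its sources}

The main step is to show that the derivatives of the iterated cocycle
grow subexponentially. Instead of a typical orbit of an invariant
measure, we follow a finite orbit that \emph{maximizes the expansion
  of volume, over subspaces of all dimensions}. Along such an orbit
the linearized shadowing equation can be solved with a subexponential
loss (Lemma~\ref{lem:linear}). Hence the orbit and its expansion
survive exponentially small perturbations, and in particular they
survive over a nearby periodic orbit of $f$. There \eqref{eq:POC}
leaves no room for exponential expansion. Lemma~\ref{lem:linear} is
the new ingredient, and it does the work of Pesin theory.

The other ideas have precedents. Shadowing in the fibers over a
periodic orbit is the strategy of \cite{AKL18}, and treating shadowing
as a fixed point problem is classical \cite{KH95}. Exterior powers are
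used for periodic approximation in \cite{Kal11}. Closing an orbit with
a margin proportional to its length, and comparing products by a
telescoping sum, come from the work on Banach cocycles in
\cite{GG17,KS19}. The definition of $u$ along a dense orbit is
Liv\v{s}ic's. An arbitrarily small loss of regularity already appears
in results of Sadovskaya \cite{Sad19,Sad26}, proved with holonomies
from the growth estimate of \cite{AKL18} or from a bunching
hypothesis. We obtain the regularity by a Bernstein-type approximation
argument instead.

The results we quote are the Anosov closing lemma, two standard
inequalities for H\"older norms, Fekete's lemma and Brouwer's fixed
point theorem.

\section{Preliminaries and notations}
\label{sec:prelim}

The letter $C$ denotes constants that may change from line to line.
They may depend on $f$, $N$, $A$ and the orders of differentiability,
but never on points or numbers of iterates.

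\subsection{Norms on groups of diffeomorphisms}

We embed $N$ in some $\R^q$ and give it the induced Riemannian metric.
For a map $g\colon N\to\R^q$, let $\norm{g}_s$ be its $C^s$-norm in a
fixed finite atlas, with $\norm{g}_0=\max\abs{g}$. Composing on the
right with a homeomorphism of $N$ does not change $\norm{\cdot}_0$. We
use the interpolation inequality
\begin{equation}
  \label{eq:interp}
  \norm{g}_s\leq C\norm{g}_0^{1-s/t}\norm{g}_t^{s/t},
  \qquad 0\leq s<t,
\end{equation}
and, for $g,h\colon N\to N$ and $t\geq1$, the composition inequality
\begin{equation}
  \label{eq:comp}
  \norm{g\circ h}_t\leq
  C\big(1+\norm{g}_1+\norm{h}_1\big)^t\big(\norm{g}_t+\norm{h}_t\big).
\end{equation}
See \cite[Theorems A.5 and A.8]{Hor76} or \cite{LO99}. For $t\leq2$,
\eqref{eq:comp} is immediate from the chain rule.

Closeness of $g$ and $h$ in $\Diff{t}(N)$ is usually measured by
$\norm{g-h}_t$, with or without the same term for the inverses, or, as
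in \cite{AKL18}, by the $C^t$-distance from $gh^{-1}$ and $hg^{-1}$ to
the identity. The following notion makes the choice irrelevant.

\begin{definition}
  Let $t\geq1$, $0<\alpha\leq1$ and $X\subset M$. A map
  $A\colon X\to\Diff{t}(N)$ is \emph{$(t,\alpha)$-regular} if for all
  $x,x'\in X$,
  \begin{displaymath}
    \norm{A(x)}_t+\norm{A(x)^{-1}}_t\leq C
    \quad\text{and}\quad
    \norm{A(x)-A(x')}_0\leq Cd(x,x')^\alpha.
  \end{displaymath}
\end{definition}

Since $M$ is compact, a map $M\to\Diff{t}(N)$ that is $\alpha$-H\"older
in any of the above senses is $(t,\alpha)$-regular. In the other
direction, a regular map is H\"older in all these senses at every
lower order:

\begin{lemma}
  \label{lem:regular}
  If $A$ is $(t,\alpha)$-regular and $0\leq s<t$, then each of
  \begin{displaymath}
    A(x)-A(x'),\qquad A(x)^{-1}-A(x')^{-1},\qquad A(x)A(x')^{-1}-\id
  \end{displaymath}
  has $C^s$-norm at most $Cd(x,x')^{\alpha(1-s/t)}$.
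\end{lemma}

\begin{proof}
  The three maps are bounded in $C^t$, the last one by
  \eqref{eq:comp}. The first and the third have the same $C^0$-norm.
  The second, composed on the right with $A(x')$, becomes
  $A(x)^{-1}A(x')-A(x)^{-1}A(x)$, and $A(x)^{-1}$ is uniformly
  Lipschitz. So all three have $C^0$-norm at most $Cd(x,x')^\alpha$,
  and \eqref{eq:interp} applies.
\end{proof}

\subsection{Hyperbolic homeomorphisms}

We use this term as in \cite[Definition~2.1]{AKL18}. Let
$W^s_\varepsilon(x)$ be the set of points $x'$ such that
$d(f^nx,f^nx')\leq\varepsilon$ for all $n\geq0$, and define
$W^u_\varepsilon(x)$ in the same way with $f^{-1}$. What we need from
the definition is that $f$ is bi-Lipschitz and, for some
$\varepsilon,\delta,\tau>0$ and $K_0\geq1$:
\begin{enumerate}[(i)]
\item $f$ is transitive: some forward orbit is dense or, equivalently,
  every nonempty open set has a forward iterate meeting any given
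  nonempty open set;
\item $d(f^nx,f^nx')\leq K_0e^{-\tau n}d(x,x')$ for
  $x'\in W^s_\varepsilon(x)$ and $n\geq0$, and likewise for $f^{-1}$
  and $W^u_\varepsilon(x)$;
\item if $d(x,x')<\delta$, then
  $W^u_\varepsilon(x)\cap W^s_\varepsilon(x')$ is a single point
  $[x,x']$, which is a continuous function of $(x,x')$.
\end{enumerate}
The inverse of a hyperbolic homeomorphism is hyperbolic. We recall the
Anosov closing lemma (\cite[6.4.15--17]{KH95},
\cite[Theorem~2.4]{KP16}).

\begin{lemma}
  \label{lem:closing}
  There is $\delta_1>0$ such that, if $n\geq1$ and
  $d(x,f^nx)<\delta_1$, then some $p\in\Fix(f^n)$ satisfies
  \begin{displaymath}
    d(f^ix,f^ip)\leq Cd(x,f^nx)\,e^{-\tau\min\{i,n-i\}},
    \quad 0\leq i\leq n.
  \end{displaymath}
\end{lemma}

We also need a form of the specification property: precision
$e^{-\tau m}$ costs about $2m$ iterates.

\begin{lemma}
  \label{lem:connect}
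  There is $m_0$ such that the following hold for all $m\geq m_0$.
  \begin{enumerate}[(a)]
  \item Given $a,b\in M$, there are $z\in M$ and $0\leq j\leq2m+m_0$
    such that $d(f^jz,b)\leq Ce^{-\tau m}$ and
    $d(f^{-i}z,f^{-i}a)\leq Ce^{-\tau m}$ for all $i\geq0$.
  \item Given $x\in M$ and $n\geq1$, there are $0\leq j\leq2m+m_0$ and
    $p\in\Fix(f^{n+j})$ such that $d(f^ix,f^ip)\leq Ce^{-\tau m}$ for
    $0\leq i\leq n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Take $0<\delta'<\delta/2$ so small that $d(x,x')<\delta'$
  implies $K_0\,d([x,x'],x')<\delta/2$. By transitivity and
  compactness there is $m_0$ such that any two balls of radius
  $\delta'$ are joined by an orbit segment of length at most $m_0$. So
  there are $w$ and $0\leq k\leq m_0$ with $d(w,f^ma)<\delta'$ and
  $d(f^kw,f^{-m}b)<\delta'$. Put $w'=[f^ma,w]$. By (ii),
  $d(f^kw',f^kw)<\delta/2$, so $w''=[f^kw',f^{-m}b]$ is defined. Let
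  $z=f^{-k-m}w''$ and $j=k+2m$. The estimates follow from (ii), since
  $w''\in W^s_\varepsilon(f^{-m}b)$, $w''\in W^u_\varepsilon(f^kw')$
  and $w'\in W^u_\varepsilon(f^ma)$.

  (b) Apply (a) with $a=f^nx$ and $b=x$, and let $x'=f^{-n}z$. Then
  $d(f^ix',f^ix)\leq Ce^{-\tau m}$ for $0\leq i\leq n$, and
  $d(x',f^{n+j}x')\leq Ce^{-\tau m}$. If $m_0$ is large enough,
  Lemma~\ref{lem:closing} applies to $x'$ and gives $p$.
\end{proof}

\subsection{Cocycles and their growth}

For $n\geq1$ we write $A^n(x)=A(f^{n-1}x)\cdots A(x)$ and
$A^{-n}(x)=A^n(f^{-n}x)^{-1}$, and we set $A^0(x)=\id$. Let
$\ell_n\geq1$ be the supremum of the Lipschitz constants of the maps
$A^j(x)$, over $x\in M$ and $\abs{j}\leq n$. The heart of
Theorem~\ref{thm:main} is the following estimate, proved in
\S\ref{sec:growth}.

\begin{theorem}
  \label{thm:growth}
  If $A\colon M\to\Diff{r}(N)$ is $(r,\alpha)$-regular and satisfies
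  \eqref{eq:POC}, then $\ell_n=e^{o(n)}$.
\end{theorem}

\section{A linear algebraic lemma}
\label{sec:linear}

For a linear map $B$ of $\R^q$, not necessarily invertible, let
\begin{displaymath}
  V(B):=\max_{0\leq k\leq q}\norm{\Lambda^kB}.
\end{displaymath}
This is the largest factor by which $B$ multiplies volume on a
subspace of any dimension. Clearly $V(B'B)\leq V(B')V(B)$ and
\begin{displaymath}
  \max\{1,\norm{B}\}\leq V(B)\leq\max\{1,\norm{B}\}^q.
\end{displaymath}
Given linear maps $B_0,\ldots,B_{n-1}$, we write
$B_i^j=B_{j-1}\cdots B_i$, with $B_i^i=I$. For a finite sequence $v$
of vectors, $\abs{v}_\infty=\max_i\abs{v_i}$.

\begin{lemma}
  \label{lem:linear}
  Let $K,L\geq1$ and $\lambda\geq0$. Suppose that $\norm{B_i}\leq L$
  for all $i$, and that
  \begin{equation}
    \label{eq:extremal}
    V(B_0^n)\geq e^{\lambda n},\qquad
    V(B_i^j)\leq Ke^{\lambda(j-i)}\quad\text{for }0\leq i\leq j\leq n.
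  \end{equation}
  Then there is a linear map $S\colon(\R^q)^n\to(\R^q)^{n+1}$ such
  that, for every $\xi=(\xi_0,\ldots,\xi_{n-1})$, the sequence
  $v=S\xi$ satisfies
  \begin{displaymath}
    v_{i+1}=B_iv_i+\xi_i\quad(0\leq i<n),\qquad
    \abs{v}_\infty\leq3Ln^2K^6\abs{\xi}_\infty.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Choose a subspace $E_0$, of dimension $k$ say, on which $B_0^n$
  multiplies volume by $V(B_0^n)$. Put $E_i=B_0^iE_0$, and let $J_i^j$
  be the factor by which $B_i^j\colon E_i\to E_j$ multiplies
  $k$-volume. Since $J_j^nJ_i^jJ_0^i\geq e^{\lambda n}$,
  \eqref{eq:extremal} gives
  \begin{equation}
    \label{eq:J}
    J_i^j\geq K^{-2}e^{\lambda(j-i)}\geq K^{-3}V(B_i^j).
  \end{equation}
  So $E_i$ almost maximizes the volume expansion of $B=B_i^j$, and
  little can be gained by removing a vector from it or adding one.
  Precisely, let $\omega$ be a unit $k$-vector spanning $E_i$. If
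  $v\in E_i$ is a unit vector, then $\omega=v\wedge\omega'$ with
  $\abs{\omega'}=1$, and so
  \begin{displaymath}
    J_i^j=\abs{Bv\wedge\Lambda^{k-1}B(\omega')}\leq\abs{Bv}\,V(B).
  \end{displaymath}
  If $v\in\R^q$ is arbitrary, then
  \begin{displaymath}
    J_i^j\dist(Bv,E_j)=\abs{\Lambda^{k+1}B(\omega\wedge v)}
    \leq V(B)\abs{v}.
  \end{displaymath}
  Let $Q_j$ be the orthogonal projection onto $E_j^\perp$. By
  \eqref{eq:J}, the last two inequalities give
  \begin{equation}
    \label{eq:dichotomy}
    \norm{\big(B_i^j|_{E_i}\big)^{-1}}\leq K^3
    \quad\text{and}\quad\norm{Q_jB_i^j}\leq K^3.
  \end{equation}
  (The first bound is trivial if $k=0$, and the second if $k=q$.)

  We now solve the equation forwards modulo the spaces $E_j$, and
  backwards inside them. Define
  \begin{displaymath}
    w_j=\sum_{i<j}Q_jB_{i+1}^j\xi_i,\qquad
    \zeta_j=B_jw_j+\xi_j-w_{j+1}.
  \end{displaymath}
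  As $Q_{j+1}B_jQ_j=Q_{j+1}B_j$, we have
  $w_{j+1}=Q_{j+1}(B_jw_j+\xi_j)$. Thus $\zeta_j$ is the orthogonal
  projection of $B_jw_j+\xi_j$ onto $E_{j+1}$, and we may define
  \begin{displaymath}
    t_j=-\sum_{j\leq i<n}\big(B_j^{i+1}|_{E_j}\big)^{-1}\zeta_i.
  \end{displaymath}
  Then $t_{j+1}=B_jt_j+\zeta_j$, so $S\xi:=w+t$ solves the equation.
  By \eqref{eq:dichotomy}, $\abs{w}_\infty\leq nK^3\abs{\xi}_\infty$.
  Hence $\abs{\zeta}_\infty\leq2LnK^3\abs{\xi}_\infty$ and
  $\abs{t}_\infty\leq2Ln^2K^6\abs{\xi}_\infty$.
\end{proof}

\section{Fiber shadowing and subexponential growth}
\label{sec:growth}

To avoid charts, let $\pi$ be the nearest point projection onto $N$,
which is smooth on a compact tubular neighborhood $U\subset\R^q$ of
$N$, and put $g_x=A(x)\circ\pi\colon U\to N$. Since $\pi$ is the
identity on $N$,
\begin{displaymath}
  g_{f^{n-1}x}\circ\cdots\circ g_x=A^n(x)\circ\pi.
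\end{displaymath}
Fix $L\geq1$ bounding the derivatives of $\pi$, $g_x$ and $A(x)^{-1}$
for all $x$, and let $\gamma=\alpha(1-1/r)\leq\min\{1,r-1\}$. By
Lemma~\ref{lem:regular} with $s=1$ and the bound on $\norm{A(x)}_r$,
for $x,x'\in M$, $y\in N$ and all small enough $v\in\R^q$ we have
\begin{align}
  \abs{g_{x'}(y+v)-g_x(y)-Dg_x(y)v}
  &\leq C\big(d(x,x')^\gamma+\abs{v}^{1+\gamma}\big),
    \label{eq:taylor0}\\
  \norm{Dg_{x'}(y+v)-Dg_x(y)}
  &\leq C\big(d(x,x')^\gamma+\abs{v}^{\gamma}\big).
    \label{eq:taylor1}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  For $n\geq0$ let
  \begin{displaymath}
    a_n=\max_{x\in M,\ y\in N}V\big(D(A^n(x)\circ\pi)(y)\big).
  \end{displaymath}
  This sequence is submultiplicative and $a_n\geq1$. By Fekete's
  lemma, $\frac1n\log a_n$ converges to its infimum $\lambda\geq0$.
  Therefore
  \begin{displaymath}
    a_n\geq e^{\lambda n}\quad\text{and}\quad
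    K_n:=\max_{0\leq j\leq n}a_je^{-\lambda j}=e^{o(n)}.
  \end{displaymath}
  It suffices to prove that $\lambda=0$. Indeed, the Lipschitz
  constant of $A^n(x)$ is at most $Ca_n$. Negative iterates are
  handled by the same result for the cocycle $A(f^{-1}x)^{-1}$ over
  $f^{-1}$, which satisfies \eqref{eq:POC} and is $(r,\alpha)$-regular
  by Lemma~\ref{lem:regular}.

  Fix $\theta>0$. For large $n$ put $m=\lceil\theta n\rceil$,
  $\rho=e^{-\gamma\tau m/2}$ and $K=K_n$. As $\rho$ is exponentially
  small in $n$ and $K$ is subexponential,
  \begin{equation}
    \label{eq:small}
    n^2K^6\rho^\gamma\to0\quad\text{as }n\to\infty.
  \end{equation}
  Choose $(x,y)$ attaining the maximum $a_n$, and write $x_i=f^ix$,
  $y_i=A^i(x)(y)$ and $B_i=Dg_{x_i}(y_i)$. These linear maps satisfy
  \eqref{eq:extremal}, so Lemma~\ref{lem:linear} provides an operator
  $S$. By Lemma~\ref{lem:connect}(b) there is $p\in\Fix(f^{n+j})$,
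  with $0\leq j\leq2m+m_0$, whose iterates $p_i=f^ip$ satisfy
  $d(x_i,p_i)^\gamma\leq C\rho^2$ for $0\leq i\leq n$.

  \smallskip\noindent\emph{The orbit survives over $p$.} For
  $v=(v_0,\ldots,v_n)$ with $\abs{v}_\infty\leq\rho$, let
  \begin{displaymath}
    \xi_i(v)=g_{p_i}(y_i+v_i)-y_{i+1}-B_iv_i,\qquad0\leq i<n.
  \end{displaymath}
  By \eqref{eq:taylor0}, $\abs{\xi(v)}_\infty\leq C\rho^{1+\gamma}$.
  So by \eqref{eq:small}, for large $n$ the continuous map
  $v\mapsto S\xi(v)$ sends the ball $\abs{v}_\infty\leq\rho$ into
  itself. Brouwer's theorem gives a fixed point $v$. Then
  $v_{i+1}=B_iv_i+\xi_i(v)$, which says that the points
  $\hat y_i=y_i+v_i$ satisfy $\hat y_{i+1}=g_{p_i}(\hat y_i)$. In
  particular $\hat y_i\in N$ for $i\geq1$.

  \smallskip\noindent\emph{The expansion survives too.} Let
  $\hat B_i=Dg_{p_i}(\hat y_i)$, and choose $k$ with
  $\norm{\Lambda^kB_0^n}\geq e^{\lambda n}$. By \eqref{eq:taylor1},
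  $\|\Lambda^k\hat B_i-\Lambda^kB_i\|\leq C\rho^\gamma$. Since
  $\hat y_{i+1}\in N$, we also have
  $V(\hat B_{i+1}^n)\leq a_{n-i-1}\leq Ke^{\lambda(n-i-1)}$. Hence
  \begin{displaymath}
    \Lambda^k\hat B_0^n-\Lambda^kB_0^n=\sum_{i=0}^{n-1}
    \Lambda^k\hat B_{i+1}^n\,
    \big(\Lambda^k\hat B_i-\Lambda^kB_i\big)\,\Lambda^kB_0^i
  \end{displaymath}
  has norm at most $CnK^2\rho^\gamma e^{\lambda n}$. By
  \eqref{eq:small}, $V(\hat B_0^n)\geq\frac12e^{\lambda n}$ for large
  $n$.

  \smallskip\noindent\emph{Conclusion.} The map $\hat B_0^n$ is the
  derivative of $A^n(p)\circ\pi$ at $\hat y_0$. By \eqref{eq:POC},
  $A^n(p)=A^j(p_n)^{-1}$, which is a product of only $j$ factors. So
  $\|\hat B_0^n\|\leq L^{j+1}$, and
  \begin{displaymath}
    \tfrac12e^{\lambda n}\leq V(\hat B_0^n)
    \leq L^{q(2\lceil\theta n\rceil+m_0+1)}.
  \end{displaymath}
  Letting $n\to\infty$ we get $\lambda\leq2\theta q\log L$. Since
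  $\theta>0$ is arbitrary, $\lambda=0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We have already noted that \eqref{eq:cohom} implies \eqref{eq:POC}. So
let $A$ be $(r,\alpha)$-regular and satisfy \eqref{eq:POC}. We first
draw two consequences of Theorem~\ref{thm:growth}.

\begin{lemma}
  \label{lem:Cr}
  The numbers $b_n:=\sup\{\norm{A^j(x)}_r:x\in M,\ 0\leq j\leq n\}$
  satisfy $b_n=e^{o(n)}$.
\end{lemma}

\begin{proof}
  An iterate of length at most $2n$ is a product of two of length at
  most $n$. So \eqref{eq:comp} gives $b_{2n}\leq C\ell_n^r\,b_n$, that
  is, $\log b_{2^{k+1}}\leq\log b_{2^k}+o(2^k)$. Summing over $k$
  gives $\log b_{2^k}=o(2^k)$, and $b_n$ is nondecreasing.
\end{proof}

\begin{lemma}
  \label{lem:C0}
  $\norm{A^n(x)-\id}_0\leq Cd(x,f^nx)^\alpha$ for all $x\in M$ and
  $n\geq1$.
\end{lemma}

\begin{proof}
  As $N$ is bounded, we may assume $\eta:=d(x,f^nx)<\delta_1$. Take
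  $p$ from Lemma~\ref{lem:closing}, and write $x_i=f^ix$ and
  $p_i=f^ip$. The maps $G_i=A^{n-i}(p_i)A^i(x)$ go from $G_0=\id$ to
  $G_n=A^n(x)$, and
  \begin{displaymath}
    \norm{G_{i+1}-G_i}_0=\norm{W_iA(x_i)-W_iA(p_i)}_0,
    \quad\text{where }W_i=A^{n-i-1}(p_{i+1}).
  \end{displaymath}
  By \eqref{eq:POC} we also have $W_i=A^{-i-1}(p_{i+1})$. So the
  Lipschitz constant of $W_i$ is at most $\ell_{k+1}$, where
  $k=\min\{i,n-i\}$. Summing over $i$,
  \begin{displaymath}
    \norm{A^n(x)-\id}_0\leq
    C\eta^\alpha\sum_{k\geq0}\ell_{k+1}e^{-\alpha\tau k},
  \end{displaymath}
  and the series converges by Theorem~\ref{thm:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $X=\{f^nx_0:n\geq0\}$ be a dense forward orbit, and set
  $u(f^nx_0)=A^n(x_0)$. (If $x_0$ is periodic, this is consistent by
  \eqref{eq:POC}.) Then \eqref{eq:cohom} holds on $X$. For $a,b\in X$
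  let $T(b,a)=u(b)u(a)^{-1}$, so that $T(f^na,a)=A^n(a)$. One of $a,b$
  is a forward iterate of the other, so Lemma~\ref{lem:C0} gives
  \begin{equation}
    \label{eq:u0}
    \norm{T(b,a)-\id}_0=\norm{u(b)-u(a)}_0\leq Cd(a,b)^\alpha.
  \end{equation}

  We claim that for each $s<r$ the maps $T(b,a)$ are uniformly bounded
  in $C^s$. To see this, we approximate them by short iterates. Let
  $m\geq m_0$. By Lemma~\ref{lem:connect}(a) and the density of $X$,
  there are $z\in X$ and $0\leq j\leq2m+m_0$ with $d(z,a)$ and
  $d(f^jz,b)$ at most $Ce^{-\tau m}$. Put $P_m=A^j(z)$. Since
  $T(b,a)=T(b,f^jz)\,P_m\,T(z,a)$, \eqref{eq:u0} yields
  \begin{align*}
    \norm{T(b,a)-P_m}_0
    &\leq\norm{T(b,f^jz)-\id}_0+\ell_j\norm{T(z,a)-\id}_0\\
    &\leq C\ell_{2m+m_0}e^{-\alpha\tau m}\leq Ce^{-\alpha\tau m/2}.
  \end{align*}
  On the other hand, $\norm{P_m}_r\leq b_{2m+m_0}=e^{o(m)}$ by
  Lemma~\ref{lem:Cr}. By \eqref{eq:interp},
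  $\norm{P_{m+1}-P_m}_s$ decays exponentially in $m$, uniformly in $a$
  and $b$. The claim follows, because
  $T(b,a)=P_{m_0}+\sum_{m\geq m_0}(P_{m+1}-P_m)$.

  Now $u(a)=T(a,x_0)$ and $u(a)^{-1}=T(x_0,a)$. So the claim and
  \eqref{eq:u0} show that $u$ is $(s,\alpha)$-regular on $X$ for every
  $s\in[1,r)$. By Lemma~\ref{lem:regular}, $u(\cdot)$ and
  $u(\cdot)^{-1}$ are H\"older maps from $X$ to the Banach space
  $C^s(N,\R^q)$ for every such $s$. They therefore extend continuously
  to $M$. The values of the two extensions are mutually inverse maps
  of $N$, and \eqref{eq:cohom} and the regularity bounds pass to the
  limit. By Lemma~\ref{lem:regular} again, $u\colon M\to\Diff{s}(N)$
  is H\"older for every $s\in[1,r)$, with respect to each of the
  distances mentioned in \S\ref{sec:prelim}.
\end{proof}

\section{The loss of regularity is necessary}
\label{sec:example}

Let $\T=\R/\Z$, and let $R_t$ be the rotation by $t$. We construct a
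product of commutators that has no limit in $\Diff{r}(\T)$, and then a
cocycle that builds this product and undoes it along periodic orbits.

Put $\psi(y)=y^r\abs{\log y}^{-1/2}$ for $0<y<1$, and $\psi(y)=0$ for
$y\leq0$. This function is nondecreasing and of class $C^r$. Fix
$g\in\Diff{r}(\T)$ with $g(y)=y+\psi(y)$ for $\abs{y}\leq1/4$, and
define
\begin{displaymath}
  c_t=R_t\,g\,R_{-t}\,g^{-1},\qquad t_k=8^{-k},\qquad
  H_n=c_{t_n}\cdots c_{t_1}.
\end{displaymath}

\begin{lemma}
  \label{lem:product}
  The sequence $H_n$ does not converge uniformly to an element of
  $\Diff{r}(\T)$.
\end{lemma}

\begin{proof}
  Let $0\leq t\leq1/8$, $\abs{y}\leq1/8$ and $y'=g^{-1}(y)$. Then
  $y=y'+\psi(y')$ and $c_t(y)=y'+\psi(y'-t)$. Consequently,
  \begin{displaymath}
    c_t=\id\ \text{ on }[-\tfrac18,0],\qquad
    0\leq c_t(y)\leq y\ \text{ on }[0,\tfrac18],\qquad
    c_t=g^{-1}\ \text{ on }[0,t].
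  \end{displaymath}
  So $H_m(t_m)=g^{-m}(t_m)$, and any uniform limit $H$ of the $H_n$
  satisfies $H=\id$ on $[-\frac18,0]$ and
  $0\leq H(t_m)\leq g^{-m}(t_m)$ for all $m\geq1$. Now
  \begin{displaymath}
    t_m-g^{-m}(t_m)=\sum_{j=1}^m\psi\big(g^{-j}(t_m)\big).
  \end{displaymath}
  For large $m$ this sum is at most $m\psi(t_m)\leq t_m/2$. Thus all
  the points $g^{-j}(t_m)$ in it are at least $t_m/2$, and
  \begin{displaymath}
    t_m-H(t_m)\geq m\,\psi(t_m/2)\geq C^{-1}\sqrt{m}\;t_m^{\,r}.
  \end{displaymath}
  But if $H$ were $C^r$, then $y-H(y)$, which vanishes on
  $[-\frac18,0]$, would be $O(y^r)$ as $y\to0^+$ by Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\Z}$, with the
  distance $2^{-\min\{\abs{i}\,:\,w_i\neq w'_i\}}$. For $w\in\Sigma$
  let $k^\pm(w)=\min\{k\geq0:w_{\pm k}=1\}$, with
  $\min\emptyset=\infty$, and put
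  \begin{displaymath}
    a(w)=\begin{cases}8^{-k^-},&\text{if }k^-<k^+,\\
      0,&\text{otherwise},\end{cases}\qquad
    b(w)=\begin{cases}8^{-k^+},&\text{if }k^+<k^-,\\
      0,&\text{otherwise}.\end{cases}
  \end{displaymath}
  These functions are Lipschitz. Indeed, if $w_i=w'_i$ for
  $\abs{i}<k$, then either $a$ and $b$ take the same values at $w$ and
  $w'$, or all four values are at most $8^{-k}$.

  Let $M=\Sigma\times\{0,\ldots,4\}$, with distinct levels at distance
  $1$. Define $f(w,j)=(w,j+1)$ for $j<4$ and $f(w,4)=(\sigma w,0)$.
  This is a transitive subshift of finite type, and a hyperbolic
  homeomorphism. For $j=0,1,2,3,4$, let $A(w,j)$ be respectively
  \begin{displaymath}
    R_{-b(w)},\qquad g^{-1},\qquad R_{b(w)-a(w)},\qquad g,\qquad
    R_{a(w)}.
  \end{displaymath}
  On each level, $A$ is either constant or a rotation by a Lipschitz
  angle. So $A\colon M\to\Diff{r}(\T)$ is Lipschitz for each of the
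  distances in \S\ref{sec:prelim}. Its return cocycle to level $0$ is
  \begin{displaymath}
    A^5(w,0)=c_{a(w)}\,c_{b(w)}^{-1}.
  \end{displaymath}

  We check \eqref{eq:POC}. It is enough to do so at one point of each
  periodic orbit. At the zero sequence $\mathbf{0}$, the return
  cocycle is $c_0c_0^{-1}=\id$. Any other periodic sequence is a
  concatenation of blocks $10^{n-1}$ with $n\geq1$. At position $i$ of
  such a block, $0\leq i<n$, the return cocycle equals $c_{t_i}$ if
  $0<i<n/2$, equals $c_{t_{n-i}}^{-1}$ if $i>n/2$, and is the identity
  otherwise. So the product over the block is $H_m^{-1}H_m=\id$, where
  $m=\lceil n/2\rceil-1$ and $H_0=\id$.

  Finally, suppose that $u\colon M\to\Diff{r}(\T)$ solves
  \eqref{eq:cohom} and is continuous for the $C^0$-topology. Let $w$
  be the sequence whose only $1$ is at position $0$. Then
  $b(\sigma^nw)=0$ for $n\geq0$, $a(w)=0$, and $a(\sigma^nw)=t_n$ for
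  $n\geq1$. Since $\sigma^nw\to\mathbf{0}$,
  \begin{displaymath}
    H_n=u(\sigma^{n+1}w,0)\,u(w,0)^{-1}\longrightarrow
    u(\mathbf{0},0)\,u(w,0)^{-1}\in\Diff{r}(\T)
  \end{displaymath}
  uniformly. This contradicts Lemma~\ref{lem:product}.
\end{proof}

\end{document}
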